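\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{8pt}{8pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tw}{\operatorname{Tw}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\ \rule{4pt}{4pt}\medskip}

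\begin{document}

\begin{center}
{\LARGE\bf Analytic continuation of hyperholomorphic\\[3mm]
connections and stability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ be a reflexive sheaf on a compact hyperk\"ahler manifold $M$ of real dimension $4n\geq 8$. Verbitsky proved that $F$ is polystable if it has a Hermitian metric with $SU(2)$-invariant curvature away from a subvariety of codimension 3. We show that it is enough to have such a metric on a connected open set on which every continuous quaternionic plurisubharmonic function is somewhere locally constant. The connection then extends to the Bando--Siu connection of $F$. When the holonomy of $M$ is $Sp(n)$, one may take an arbitrarily thin neighbourhood of a single subvariety of complex dimension greater than $n$, or of a single trianalytic subvariety of positive dimension. The bound on the dimension is sharp.
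\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A Yang--Mills bundle is polystable because the degree of a subsheaf is an integral, and the Yang--Mills equation fixes the sign of the integrand. This argument needs the connection almost everywhere. On a hyperk\"ahler manifold one can impose a stronger equation, the $SU(2)$-invariance of the curvature. In this paper we show that its solutions obey a Hartogs theorem. As a result, stability follows from the existence of a connection on a very small part of the manifold.

\subsection{Hyperholomorphic metrics and Verbitsky's theorem}

Throughout, $(M,I,J,K)$ is a connected hyperk\"ahler manifold with $\dim_\R M=4n$, $n\geq2$. Each quaternion $L$ with $L^2=-1$ gives an {\bf induced complex structure} on $M$, and the group $SU(2)$ of unit quaternions acts on differential forms. Stability means slope stability for the K\"ahler form of $(M,I)$. The set $\Sing F$ where a reflexive sheaf $F$ is not locally free has codimension at least 3.

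\begin{definition}
Let $F$ be a reflexive sheaf on $(M,I)$, and $U\subset M$ an open set. A {\bf hyperholomorphic metric on $F$ over $U$} is a smooth Hermitian metric on the bundle $F|_{U\setminus\Sing F}$ whose Chern connection has $SU(2)$-invariant curvature $\Theta$. Nothing is assumed about its behaviour near $\Sing F$ or near the boundary of $U$.
\end{definition}

Such a metric satisfies the Yang--Mills equation $\Lambda\Theta=0$ (\cite{V1}). Following Bando and Siu, a metric is {\bf admissible} if $\Theta$ is square-integrable and $\Lambda\Theta$ is bounded. They proved that local sections of a reflexive sheaf have locally bounded norm in an admissible metric, and that a reflexive sheaf on a compact K\"ahler manifold has an admissible Yang--Mills metric exactly when it is polystable (\cite[Theorems 2 and 3]{BS}). The resulting connection is unique, and we call it the {\bf Bando--Siu connection}.

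Admissible hyperholomorphic metrics were studied in \cite{V2}. Verbitsky later showed that admissibility is not needed for stability.

\begin{theorem}\label{verb}
(\cite[Theorem 4.16]{V3}) Let $M$ be compact, and $Z\subset (M,I)$ a subvariety of codimension at least 3. A reflexive sheaf on $(M,I)$ with a hyperholomorphic metric over $M\setminus Z$ is polystable.
\end{theorem}

His proof justifies the integration over $M$ by quaternionic versions of Sibony's lemma and of the Skoda--El Mir theorem (\cite{V4}).

\subsection{Metrics defined on a part of the manifold}

For a smooth function $u$ and a tangent vector $v$, put
\[
\Delta_vu:=\sum_{q\in\{1,I,J,K\}}\nabla^2u\,(qv,qv).
\]
The function $u$ is {\bf quaternionic plurisubharmonic}, or {\bf $\H$-psh}, if $\Delta_vu\geq0$ for all $v$. It is {\bf strictly $\H$-psh} if $\Delta_vu>0$ for all $v\neq0$ (\cite{A}, \cite{AV}). The extension to non-smooth functions is recalled in Section \ref{psh}.

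\begin{definition}
A non-empty connected open set $U\subset M$ is {\bf large} if every continuous $\H$-psh function on $U$ is constant on some non-empty open subset of $U$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a compact hyperk\"ahler manifold, and $F$ a reflexive sheaf on $(M,I)$ with a hyperholomorphic metric $h$ over a large open set $U$. Then $F$ is polystable of degree 0. Its Bando--Siu connection has $SU(2)$-invariant curvature on all of $M\setminus\Sing F$, and coincides over $U$ with the Chern connection of $h$.
\end{theorem}

\pf See Section \ref{stab}.\epf

\begin{theorem}\label{large}
Let $M$ be compact, and $L$ any induced complex structure. A connected open set $U\subset M$ is large in each of the following cases.
\begin{description}
\item[(i)] $M\setminus U$ is a subvariety of $(M,L)$ of codimension at least 3.
\item[(ii)] $M\setminus U$ lies in a Stein open subset of $(M,L)$.
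\item[(iii)] $M$ has holonomy $Sp(n)$, and $U$ contains a compact set no neighbourhood of which carries a smooth strictly $\H$-psh function.
\item[(iv)] $M$ has holonomy $Sp(n)$, and $U$ contains a non-empty compact subvariety $Y\subset(M,L)$ whose tangent space at every smooth point contains a quaternionic line.
\end{description}
\end{theorem}

\pf See Section \ref{largesec}.\epf

Case (i) gives back Theorem \ref{verb}, along with the admissibility predicted in \cite[Conjecture 4.18]{V3}. Our interest is in the other cases, where the metric may be missing on an open set. In (iv), the volume of $U$ can be arbitrarily small.

Let $L'$ be an induced complex structure anticommuting with $L$. An $L$-complex subspace $T\subset T_xM$ of complex dimension greater than $n$ contains the non-zero quaternionic subspace $T\cap L'T$. Tangent spaces of trianalytic subvarieties (those which are complex analytic for $I$, $J$ and $K$) are themselves quaternionic. Hence (iv) has the following consequence.

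\begin{corollary}\label{cor}
Let $M$ be compact with holonomy $Sp(n)$. Let $Y\subset M$ be a subvariety of complex dimension greater than $n$ for some induced complex structure, or a trianalytic subvariety of positive dimension. Then every reflexive sheaf on $(M,I)$ with a hyperholomorphic metric over some neighbourhood of $Y$ is polystable.
\end{corollary}

No positivity is required of the normal bundle of $Y$. For instance, $Y$ may be an exceptional divisor.

\begin{example}
The bound on the dimension is sharp for every $n$. Let $(M,I)$ be the Hilbert scheme of $n$ points on an elliptic K3 surface, and $f:M\to\C P^n$ its Lagrangian fibration. The bundle $\mathcal O\oplus f^*\mathcal O(1)$ is not semistable. It is trivial, and so has a flat metric, near each of the $n$-dimensional fibres of $f$.
\end{example}

The presence of quaternionic tangent lines is what matters here, as the following converse shows.

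\begin{theorem}\label{converse}
Let $M$ be compact. There is a holomorphic bundle on $(M,I)$ which is not polystable, but has a hyperholomorphic metric near each compact complex submanifold $Y\subset(M,I)$ none of whose tangent spaces contains a quaternionic line.
\end{theorem}

\pf See Section \ref{conv}.\epf

We do not obtain a necessary and sufficient condition on $U$. In particular, submanifolds having quaternionic tangent lines at some points only are left undecided, unless (iii) applies to them.

\subsection{Contents}

The proof follows the pattern of the classical theory of domains of holomorphy.

\medskip
$\bullet$ Section \ref{psh} contains the maximum principles for $\H$-psh functions which supply our a priori estimates.

\medskip
$\bullet$ In Section \ref{frames} we find bounded holomorphic frames for a bounded $\db$-operator near a boundary with two concave directions. Slicing by surfaces is borrowed from Siu's Hartogs theorem for sheaves \cite{S1} and its use in \cite{BS}. Related boundary problems are treated in \cite{Te} and \cite{G}.

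\medskip
$\bullet$ In Section \ref{hart} we apply this on the twistor space, and continue hyperholomorphic metrics across quaternionically concave hypersurfaces. Extension phenomena for the linear Cauchy--Fueter system on flat space are well known; see \cite{MPT}.

\medskip
$\bullet$ In Section \ref{oka} we show that $d^{-2}$ is $\H$-psh, where $d$ is the distance to the boundary of the domain of existence of a metric. This is a version of Oka's lemma, modelled on the K\"ahler versions of Takeuchi \cite{Ta} and Elencwajg \cite{E}.

\medskip
$\bullet$ Section \ref{largesec} proves Theorem \ref{large}. We make $\H$-psh functions strict by the heat flow. For K\"ahler manifolds of non-negative bisectional curvature this idea appears in the work of Ni and Tam \cite{NT}.

\medskip
$\bullet$ Sections \ref{stab} and \ref{conv} contain the proofs of Theorems \ref{main} and \ref{converse}.

\section{Plurisubharmonic functions on hyperk\"ahler manifolds}\label{psh}

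In all sums, $q$ runs over $1,I,J,K$. We write $\Delta=\Tr\nabla^2$.

For a unit vector $v$, the number $\Delta_vu$ is the trace of the Hessian of $u$ on the line $\H v$. Up to a positive constant, it is also the trace on $\H v$ of the Levi form of $u$ for any induced complex structure $L$. Hence smooth (strictly) plurisubharmonic functions on $(M,L)$ are (strictly) $\H$-psh, and pluriharmonic functions satisfy $\Delta_vu=0$.

\begin{definition}
An upper semicontinuous function $u$ with values in $[-\infty,\infty)$ is {\bf $\H$-psh} if $\Delta_v\psi\geq0$ for all $v\in T_xM$ whenever $\psi$ is smooth and $u-\psi$ has a finite local maximum at $x$.
\end{definition}

Continuous functions are always taken to be real-valued. By the equivalence of viscosity and distributional subsolutions (\cite[Theorem 1.1]{HL}), a continuous $\H$-psh function satisfies $\Delta_vu\geq0$ as a distribution, for every smooth vector field $v$. In particular, it is subharmonic.

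\subsection{Two computations with invariant curvature}

An $SU(2)$-invariant 2-form $\beta$ satisfies
\begin{equation}\label{inv}
\beta(v,Iv)+\beta(Jv,Kv)=0,
\end{equation}
because $Kv=-JIv$.

\begin{lemma}\label{curv}
The Riemann tensor of $M$ satisfies $\sum_qR(qv,w,w,qv)=0$.
\end{lemma}

\pf The Bianchi identity gives $R(v,w,w,v)+R(Iv,w,w,Iv)=R(v,Iv,Iw,w)$. Add the same formula for $Jv$, and apply \eqref{inv} to the invariant form $R(\cdot,\cdot,Iw,w)$.\epf

\begin{lemma}\label{norms}
Let $h$ be a hyperholomorphic metric on a bundle $F$. For each holomorphic section $s$, the function $|s|^2$ is $\H$-psh. So is $|\theta|^2$, where $\theta=h^{-1}\partial h$ is the connection form in a holomorphic frame, and the norm is defined by $h$ and the metric of $M$.
\end{lemma}

\pf Let $\xi_1,\xi_2$ be the $(1,0)$-parts of $v$ and $Jv$. By \eqref{inv}, $\sum_a\beta(\xi_a,\bar\xi_a)=0$ for each invariant form $\beta$. Hence every smooth section $\sigma$ of a hyperholomorphic bundle satisfies $\sum_q\nabla^2_{qv,qv}\sigma=4\sum_a\nabla^2_{\xi_a,\bar\xi_a}\sigma$. If this vanishes, then $\Delta_v|\sigma|^2=2\sum_q|\nabla_{qv}\sigma|^2\geq0$. This proves the first assertion.

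Now view $\theta$ as a section of the hyperholomorphic bundle $\Lambda^{1,0}(M)\otimes\End F$. From $\Theta=\db\theta$ and the Bianchi identity we get, for each $(1,0)$-vector $\eta$,
\[
\sum_a(\nabla^2_{\xi_a,\bar\xi_a}\theta)(\eta)
=-\sum_a(\nabla_{\xi_a}\Theta)(\eta,\bar\xi_a)
=-\sum_a(\nabla_\eta\Theta)(\xi_a,\bar\xi_a).
\]
This is zero because $\nabla_\eta\Theta$ is invariant.\epf

\subsection{The maximum principle}

Call a smooth function $\rho$ {\bf 2-positive} if each tangent space contains a quaternionic subspace of quaternionic dimension 2 on which $v\mapsto\Delta_v\rho$ is positive definite. This condition is open in the $C^2$-topology. Such a subspace always contains a quaternionic line lying in $\ker d\rho$.

\begin{lemma}\label{mp}
Let $B\Subset M$ be open, and $\rho$ 2-positive near $\bar B$. Let $u$ be $\H$-psh on a neighbourhood of $\bar B\cap\{\rho>0\}$. Then the supremum of $u$ on this set equals its supremum on $\partial B\cap\{\rho>0\}$.
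\end{lemma}

\pf Fix $t,\epsilon>0$. The function $u+\epsilon\log(\rho-t)$ attains its maximum on $\bar B\cap\{\rho>t\}$ if this set is non-empty. At each point there is $v$ with $\H v\subset\ker d\rho$ and $\Delta_v\rho>0$. For this $v$ we have $\Delta_v\log(\rho-t)>0$. So a finite maximum can occur only on $\partial B$. Let $\epsilon\to0$, and then $t\to0$.\epf

\begin{lemma}\label{thin}
Let $Z$ be a subvariety of codimension at least 3 in an open set $W\subset(M,L)$. A continuous $\H$-psh function $u$ on $W\setminus Z$ is bounded above near each point of $Z$.
\end{lemma}

\pf Put $Z_0=Z$ and $Z_{k+1}=\Sing Z_k$. By induction, assume the assertion at the points of $Z\setminus Z_k$, and take $p\in Z_k\setminus Z_{k+1}$. Choose holomorphic coordinates $z=(z',z'')$ centred at $p$ with $Z_k=\{z'=0\}$.

The kernel of the non-negative form $v\mapsto\Delta_v|z'|^2$ at $p$ is a quaternionic subspace of $T_pZ_k$, so it has quaternionic codimension at least 2. Hence, for $C$ large and $r$ small, the functions
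\[
\rho_b=C|z'|^2-|z''-b|^2,\qquad |b|\leq r/2,
\]
are 2-positive on $\{|z|\leq r\}$. The sets $\{|z|=r,\ \rho_b\geq0\}$ lie in one compact set disjoint from $Z_k$. On this compact set, $u$ has an upper bound $C'$.

Take a holomorphic function $f\not\equiv0$ vanishing on $Z$, with $|f|\leq1$. The function $u+\epsilon\log|f|$, defined as $-\infty$ on $\{f=0\}$, is $\H$-psh outside $Z_k$. By Lemma \ref{mp}, it is at most $C'$ at every point $(z',b)$ of the ball with $z'\neq0$. Letting $\epsilon\to0$ and using continuity, we obtain $u\leq C'$ near $p$.\epf

\section{Holomorphic frames near a concave boundary}\label{frames}

We shall use Levi's extension theorem in the following form. Suppose that $\phi(p)=0$, $d\phi_p\neq0$, and the Levi form of $\phi$ has a positive eigenvalue on $\ker\partial\phi_p$. Then holomorphic functions on $\{\phi>0\}$ extend across $p$.

\begin{proposition}\label{frame}
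Let $\phi$ be a smooth real function near $0\in\C^N$, with $\phi(0)=0$ and $d\phi_0\neq0$. Assume that its Levi form has at least two positive eigenvalues on $\ker\partial\phi_0$. Let $A$ be a bounded, real analytic, matrix-valued $(0,1)$-form on $\Omega=\{\phi>0\}$, with $\db A+A\wedge A=0$. Then there are a neighbourhood $W$ of $0$ and a smooth invertible matrix function $s$ on $W\cap\Omega$ such that $\db s+As=0$, and $s$ and $s^{-1}$ are bounded.
\end{proposition}

Let $B$ be the unit ball in $\C^2$, and $G=\{1/2<|w|<1\}\subset B$. Let $\Pi$ be the orthogonal projection of $L^2(G)$ onto the holomorphic functions. The following closed range property is standard.

\begin{lemma}\label{shell}
There is a bounded operator $Q$ from $L^2$-forms of type $(0,1)$ on $G$ to $L^2(G)$ such that $f=\Pi f+Q\db f$ whenever $f$ and $\db f$ are in $L^2$.
\end{lemma}

\pf We must bound the distance from $f$ to the holomorphic functions by $C\|\db f\|$. Expand $f$ in spherical harmonics. The tangential operator $w_2\,\partial/\partial\bar w_1-w_1\,\partial/\partial\bar w_2$ sends harmonics of bidegree $(j,k)$ to those of bidegree $(j+1,k-1)$, multiplying norms by $\sqrt{k(j+1)}$. This bounds the part of $f$ with $k\geq1$.

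A component of bidegree $(j,0)$ has the form $b(r)Y(w/r)$, where $r=|w|$. The operator $2\sum\bar w_i\,\partial/\partial\bar w_i$ sends it to $c(r)Y(w/r)$, with $c=rb'-jb$. Since
\[
b(r)-b(1)r^j=-\int_r^1(r/t)^jc(t)\,\frac{dt}{t},
\]
this component is within $C\|c\|$ of a holomorphic function, with $C$ independent of $j$.\epf

\noindent{\bf Proof of Proposition \ref{frame}:}

{\bf Step 1: Rescaling.} Choose holomorphic coordinates $(t,w)\in\C^{N-2}\times\C^2$ in which
\[
\phi=\Re t_1+|w|^2+O(|t|^2+|t||w|+|w|^3).
\]
Pull back by $(t,w)\mapsto(\epsilon^2t,\epsilon w)$, and divide $\phi$ by $\epsilon^2$. Put $D=\{|t|<1/10\}$. For any prescribed $\delta>0$, we may now assume that $|A|\leq\delta$, and that $\phi$ is $\delta$-close to $\Re t_1+|w|^2$ in $C^2(\bar D\times\bar B)$. For small $\delta$ we have
\[
D\times\bar G\subset\Omega,\qquad D'\times\bar B\subset\Omega,\qquad\text{where } D'=D\cap\{\Re t_1>1/20\}.
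\]
Each slice $\Omega_t=\{w\in B:\phi(t,w)>0\}$ is the complement of a compact convex set, possibly empty. Let $a_t$ be the restriction of $A$ to this slice. Define a matrix function on $G$ by
\[
s_t:=(\mathrm{Id}+Qa_t)^{-1}(1),\qquad t\in D,
\]
where $1$ is the identity matrix. It depends real analytically on $t$ as an element of $L^2(G)$, and $\|s_t-1\|_{L^2}=O(\delta)$.

\medskip
{\bf Step 2: $\db s_t+a_ts_t=0$ on $G$.} By analyticity, it suffices to prove this for $t\in D'$. Then $a=a_t$ is defined on $\bar B$. For an $L^2$-form $\alpha$ of type $(0,1)$ on $B$, let $P\alpha$ be the function of least norm such that $\db P\alpha$ is the orthogonal projection of $\alpha$ to $\ker\db$. The operator $P$ is bounded by H\"ormander's estimate (\cite[Chapter IV]{H}).

Given a holomorphic matrix function $f\in L^2(B)$, put $\sigma_f=(\mathrm{Id}+Pa)^{-1}f$. The form $\beta=\db\sigma_f+a\sigma_f$ is in $L^2$ and orthogonal to $\ker\db$. Integrability of $a$ gives $\db\beta=-a\wedge\beta$. H\"ormander's estimate in degree $(0,2)$ yields
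\[
\|\beta\|\leq C\|\db\beta\|\leq C'\delta\|\beta\|,
\]
so $\beta=0$.

By the Hartogs theorem, restriction is an isomorphism between the spaces of holomorphic $L^2$-functions on $B$ and on $G$. The map $f\mapsto\Pi(\sigma_f|_G)$ differs from it by $O(\delta)$, so it is an isomorphism too. Choose $f$ with $\Pi(\sigma_f|_G)=1$. Lemma \ref{shell} gives $\sigma_f=1-Qa\sigma_f$ on $G$. Hence $s_t=\sigma_f|_G$, which proves the claim.

Interior $L^p$-estimates for $\db$ now show that $s(t,w):=s_t(w)$ is smooth on $D\times G$, and that $|s-1|=O(\delta)$ for $|w|=3/4$.

\medskip
{\bf Step 3: Extension along the slices.} The columns of $s_t$ are holomorphic sections of the bundle defined by $\db+a_t$. By Levi's theorem they extend inwards across the strictly convex level sets of $\phi(t,\cdot)$. If the minimum point of this function lies in $\Omega_t$, they extend across it by the Hartogs theorem. So $s_t$ is defined on all of $\Omega_t$.

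By convexity, each point of $\Omega_t\cap\{|w|<3/4\}$ lies on an affine complex disc in $\Omega_t$ with boundary on $\{|w|=3/4\}$. Let $T$ be the Cauchy--Green operator of this disc, which is uniformly bounded in the supremum norm. Then $s+T(a_ts)$ is holomorphic on the disc, and is the Cauchy integral of the boundary values of $s$. The maximum principle gives
\[
\sup|s-1|\leq C\delta+C\delta\sup|s|,
\]
so $|s-1|=O(\delta)$ on the disc. Inverting $\mathrm{Id}+Ta_t$ on nearby parallel discs shows that $s$ depends smoothly on $t$. Thus $s$ is smooth and uniformly close to $1$ on $\Omega\cap\{t\in D,\ |w|<3/4\}$.

\medskip
{\bf Step 4: The remaining variables.} The form $A'=s^{-1}(\db s+As)$ involves only the differentials $d\bar t_j$. It is integrable, so its coefficients are holomorphic in $w$. By the Hartogs theorem with parameters, $A'$ extends to a smooth integrable form on $D\times\{|w|<3/4\}$. The Koszul--Malgrange theorem gives a smooth invertible $s'$ on a full neighbourhood of $0$, with $\db s'+A's'=0$. The product $ss'$ is the required function.\epf

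\section{A Hartogs theorem for hyperholomorphic metrics}\label{hart}

\begin{definition}
Let $\rho$ be a smooth function near $p\in M$, with $\rho(p)=0$ and $d\rho_p\neq0$. The set $\{\rho>0\}$ is {\bf concave at $p$} if $\Delta_v\rho>0$ for some $v\in T_pM$ with $\H v\subset\ker d\rho_p$.
\end{definition}

This holds if $\rho$ is 2-positive. Conversely, if it holds, then $e^{k\rho}-1$ is 2-positive near $p$ for large $k$, as one sees on $\H v\oplus\H\nabla\rho$.

\begin{theorem}\label{hartogs}
Let $F$ be a reflexive sheaf defined near $p\in(M,I)$, and let $\{\rho>0\}$ be concave at $p$. Let $h$ be a hyperholomorphic metric on $F$ over $\{\rho>0\}$. Then there is a hyperholomorphic metric on $F$ over a neighbourhood $W$ of $p$ which equals $h$ over $W\cap\{\rho>0\}$.
\end{theorem}

The proof occupies this section. Hyperk\"ahler structures are real analytic. So are hyperholomorphic metrics, since they solve the analytic elliptic system $\Lambda\Theta=0$. As $\Sing F$ does not disconnect open sets, two such metrics over a connected set coincide once they coincide on a non-empty open subset. Therefore the \'etale space $\mathcal H\to M$ of germs of hyperholomorphic metrics on $F$ is Hausdorff.

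We may assume that $\rho$ is 2-positive. Fix holomorphic coordinates $z$ centred at $p$, and $\delta>0$ so small that
\[
\rho':=\rho-\delta|z|^2
\]
is also 2-positive near $p$.

\subsection{The twistor space}

Let $S^2$ be the sphere of induced complex structures, and let $\tau:\Tw(M)=M\times S^2\to M$ be the twistor space. It is a complex manifold in which $M\times\{L\}\cong(M,L)$ and $\{x\}\times S^2$ are complex submanifolds. The map $(x,L)\mapsto(x,-L)$ is antiholomorphic. If a connection has $SU(2)$-invariant curvature, its pullback has curvature of type $(1,1)$ and so defines a holomorphic bundle (\cite{MS}, \cite{KV}).

Passing to the twistor space gains one concave direction.

\begin{lemma}\label{levi}
Let $\{\rho>0\}$ be concave at $p$, and $\phi=\rho\circ\tau$. At every point $(p,L)$, the Levi form of $\phi$ has at least two positive eigenvalues on $\ker\partial\phi$.
\end{lemma}

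\pf At $(x,L)$ we have $d^c\phi=-\tau^*(d\rho\circ L)$. Hence $dd^c\phi$ restricts to $dd^c_L\rho$ on $T_pM$, vanishes on $T_LS^2$, and satisfies
\[
dd^c\phi(\dot L,X)=-d\rho(\dot LX),\qquad \dot L\in T_LS^2\subset\H,\quad X\in T_pM.
\]
Since $\Delta_v\rho>0$, the Levi form is positive on some $L$-complex line $\ell_1\subset\H v$. Put $\ell_2=(T_LS^2)\cdot\nabla\rho$ and $\ell_3=T_LS^2$. These are three independent complex lines in $\ker\partial\phi$. For the Levi form, $\ell_3$ is isotropic, orthogonal to $\ell_1$, and not orthogonal to $\ell_2$. So the form on $\ell_1\oplus\ell_2\oplus\ell_3$ has negative determinant. It has a positive vector, hence its signature is $(2,1)$.\epf

\subsection{The locally free case}

Suppose that $F$ is trivial near $p$, and view $h$ as a matrix function. By Lemma \ref{norms}, the functions $\Tr h$, $\Tr h^{-1}$ and $|\theta|^2$ are $\H$-psh. For a small ball $B$ about $p$, the set $\partial B\cap\{\rho'\geq0\}$ is a compact subset of $\{\rho>0\}$. Lemma \ref{mp} therefore shows that $h$, $h^{-1}$ and $\theta$ are bounded on $\Omega:=B\cap\{\rho'>0\}$.

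The form $A=(\tau^*\theta)^{0,1}$ on $\Omega\times S^2$ is bounded, real analytic and integrable. By Lemma \ref{levi} applied to $\rho'$, Proposition \ref{frame} can be used at every point of $\{p\}\times S^2$. We obtain a neighbourhood $W$ of $p$, a finite cover of $S^2$ by discs $D_\alpha$, and solutions $s_\alpha$ of $\db s_\alpha+As_\alpha=0$ on $(W\cap\Omega)\times D_\alpha$, with $s_\alpha^{\pm1}$ bounded. We shrink $W$ below as needed.

The functions $g_{\alpha\beta}=s_\alpha^{-1}s_\beta$ are holomorphic. By Levi's theorem, after a slight shrinking of the discs, they extend to a holomorphic cocycle on $W\times S^2$.

Since $A$ vanishes on the spheres $\{x\}\times S^2$, each $s_\alpha(x,\cdot)$ is holomorphic. Let $x\to p$ within $\Omega$. By Montel's theorem and the bounds on $s_\alpha^{\pm1}$, a subsequence converges to a trivialization of the cocycle $g_{\alpha\beta}(p,\cdot)$. The trivial bundle on $\C P^1$ is rigid. Applying this to the complexification of the parameter $x$, we can write
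\[
g_{\alpha\beta}=c_\alpha^{-1}c_\beta,
\]
where $c_\alpha$ is invertible and real analytic on $W\times D_\alpha$, and holomorphic in the second variable. For $x\in W\cap\Omega$, the matrices $s_\alpha c_\alpha^{-1}$ glue to a holomorphic function on $\{x\}\times S^2$, which must be constant.

Let $I\in D_\alpha$ and $-I\in D_\beta$. The form $A$ restricts to $0$ on $\Omega\times\{I\}$, and to $h^{-1}\partial h$ on $\Omega\times\{-I\}$. Hence $f_+=s_\alpha(\cdot,I)$ is holomorphic, and $f_-=h\,s_\beta(\cdot,-I)$ is antiholomorphic, with respect to $I$. The Levi form of $\rho'$ on $(M,I)$ has a positive eigenvalue on $\ker\partial\rho'_p$. So $f_\pm$ and their inverses extend across $p$. The identity
\[
h=f_-\;c_\beta(\cdot,-I)^{-1}\;c_\alpha(\cdot,I)\;f_+^{-1}
\]
now extends $h$ from $W\cap\Omega$ to an invertible real analytic matrix function on $W$.

Choose $W$ so that $W$ and $W\cap\{\rho>0\}$ are connected. By analyticity, the extension is Hermitian, has invariant curvature, and agrees with $h$ on $W\cap\{\rho>0\}$. Being everywhere invertible, it is positive definite.

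\subsection{Singular points of the sheaf}

Now let $p\in S:=\Sing F$. Call a non-zero holomorphic germ $f$ at $p$ {\bf cylindrical} if it vanishes on $S$ and is constant along some complex direction $\xi\in\C^{2n}$ with $\partial\rho_p(\xi)\neq0$.

\begin{lemma}\label{cyl}
Near $p$, the set $S$ is the common zero set of finitely many cylindrical germs.
\end{lemma}

\pf The ideal generated by the cylindrical germs is generated by finitely many of them. Suppose that its zero set contains points $y_k\to p$ outside $S$. Since $S$ has codimension at least 3, for almost every $\xi$ the line $\C\xi$ meets $S$ only at $p$, and none of the lines $y_k+\C\xi$ meets $S$ in our chart. The projection along $\xi$ is then finite on the germ of $S$. Its image is a proper analytic germ which misses the images of the $y_k$. The equations of this image give finitely many cylindrical germs which do not vanish simultaneously at $y_k$ for large $k$. This is a contradiction.\epf

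Fix a cylindrical germ $f$. After a linear change of coordinates, keeping the function $\rho'$, we may assume that $f$ does not depend on $z_1=x_1+\sqrt{-1}\,y_1$, and that $\partial\rho/\partial x_1>0$ at $p$. Choose a small closed box $P=[-a,a]\times P'$ about $p$, with $x_1$ as the first coordinate, such that on $P$:
\begin{itemize}
\item $\rho'$ is 2-positive, and $|f|\leq1$;
\item the $x_1$-derivatives of $\rho$ and $\rho'$ are positive;
\item $\rho>0$ on the top face $\{a\}\times P'$.
\end{itemize}
Let $V\subset P$ be the set of points to which $h$ can be continued in $\mathcal H$ from the top face, along the segment parallel to the $x_1$-axis. It is relatively open, and the continuation is a continuous section of $\mathcal H$ over $V$. The set $V$ contains $P\cap\{\rho>0\}$, where this section equals $h$. Let $\kappa>0$ be the minimum of $\rho-\rho'$ on $\partial P$. We claim that
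\begin{equation}\label{sweep}
P\cap\{\rho'>-\kappa,\ f\neq0\}\subset V.
\end{equation}

Suppose not. For small $\epsilon>0$, the function $\rho_\epsilon=\rho'+\epsilon\log|f|$ has maximum greater than $-\kappa$ on the compact set $P\setminus V$. Let $y$ be a maximum point. It is interior to $P$, because $\rho_\epsilon\leq-\kappa$ on $\partial P\setminus V$. Also $f(y)\neq0$, so $F$ is locally free at $y$. Near $y$, the function $\rho_\epsilon$ is 2-positive and has positive $x_1$-derivative. The set $P\cap\{\rho_\epsilon>\rho_\epsilon(y)\}$ lies in $V$, is concave at $y$, and contains the segment above $y$. By the locally free case, the continuation reaches $y$. This contradiction proves \eqref{sweep}.

Apply \eqref{sweep} to the germs $f_1,\dots,f_k$ given by Lemma \ref{cyl}. For a small ball $W$ about $p$, we obtain extensions of $h$ to the sets $W\setminus\{f_i=0\}$. They agree on the overlaps, which are connected and meet $\{\rho>0\}$. Together they define a metric on $W\setminus S$. Theorem \ref{hartogs} is proved.\epf

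\section{Oka's lemma on hyperk\"ahler manifolds}\label{oka}

A {\bf domain over $M$} is a connected Hausdorff space $X$ with a local homeomorphism $\pi:X\to M$. It inherits a hyperk\"ahler structure. We call $X$ {\bf pseudoconvex} if every continuous section of $\pi$ over a set $\{\rho>0\}$ concave at $p$ agrees, near $p$, with a section defined on a neighbourhood of $p$. Theorem \ref{hartogs} says that the components of $\mathcal H$ are pseudoconvex.

For $x\in X$, let $d(x)>0$ be the infimum of the lengths of the paths in $M$ which start at $\pi(x)$ and have no lift starting at $x$.

\begin{theorem}\label{okalemma}
Let $M$ be complete, and $\pi:X\to M$ a pseudoconvex domain which is not a covering. Then $d^{-2}$ is a continuous $\H$-psh function on $X$, and it is not constant on any non-empty open set.
\end{theorem}

\pf If $d$ were infinite at one point, it would be infinite everywhere. Then $X$ would be complete and $\pi$ would be a covering. So $d$ is finite. It is clearly 1-Lipschitz.

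Fix $x_0\in X$, and put $l=d(x_0)$. Having a lift is an open condition on paths in the uniform topology. By the Arzel\`a--Ascoli theorem, the infimum defining $l$ is attained by a unit speed path $\gamma:[0,l]\to M$. This path has a lift $\hat\gamma$ over $[0,l)$. It is a geodesic, since otherwise a short arc of $\hat\gamma$ could be shortened. Also $d(\hat\gamma(s))=l-s$, which proves the last assertion. We put $p=\gamma(l)$ and $e=\dot\gamma$, and identify the tangent spaces along $\gamma$ by parallel transport.

Suppose that a smooth function $\psi\geq d^{-2}$ near $x_0$ satisfies $\psi(x_0)=l^{-2}$, and that $\Delta_v\psi<0$ for some $v\in T_{x_0}X$. Write $v=v'+w$, with $v'\in\H e$ and $w\perp\H e$. Since $n\geq2$, we may perturb $v$ so that $w\neq0$.

The function $r=\psi^{-1/2}$ satisfies $r\leq d\leq\operatorname{dist}(\cdot,\hat\gamma(s))+l-s$. For small $s>0$, equality holds at $x_0$. Hence $\nabla r(x_0)=-e$, and
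\begin{equation}\label{rineq}
\Delta_vr-\frac{3|v'|^2}{l}=-\frac{l^3}{2}\,\Delta_v\psi>0 .
\end{equation}

To each $\eta\in T_pM$ we assign, $\R$-linearly, a vector field $V_\eta$ along $\gamma$ with $V_\eta(l)=\eta$:
\[
V_{aw}(s)=a\Big(\big(1-\tfrac sl\big)v'+w\Big)\ \text{ for }a\in\H,\qquad
V_\eta(s)=\tfrac sl\,\eta\ \text{ for }\eta\perp\H w.
\]
For small $\eta$, put $\gamma_\eta(s)=\exp_{\gamma(s)}V_\eta(s)$. Identify a neighbourhood of $x_0$ with its image in $M$, and define a smooth function near $p$ by
\[
\rho(\exp_p\eta)=r(\gamma_\eta(0))-\operatorname{length}(\gamma_\eta).
\]
Where $\rho>0$, the path $\gamma_\eta$ is shorter than $d(\gamma_\eta(0))$, so it lifts. The endpoints of these lifts form a continuous section of $\pi$ over $\{\rho>0\}$. When $\eta$ is a negative multiple of $e$, the path $\gamma_\eta$ is an initial arc of $\gamma$. So this section sends $\gamma(s)$ to $\hat\gamma(s)$ for $s<l$ close to $l$.

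We have $\rho(p)=0$, and the first variation formula gives $d\rho_p=-\langle e,\cdot\rangle$. In particular, $\H w\subset\ker d\rho_p$. The transversal curves of our variations are geodesics, so the second variation formula has no boundary terms:
\[
\Delta_w\rho=\Delta_vr-\sum_q\int_0^l\Big(|\dot V_{qw}^{\perp}|^2-R(V_{qw},e,e,V_{qw})\Big)\,ds .
\]
Here $\perp$ denotes the component orthogonal to $e$. Since $V_{qw}=qV_w$, the curvature terms cancel by Lemma \ref{curv}. Since $\dot V_{qw}=-qv'/l$, the remaining integrals add up to $3|v'|^2/l$. By \eqref{rineq}, $\Delta_w\rho>0$.

Thus $\{\rho>0\}$ is concave at $p$, and our section extends across $p$. This lifts the whole of $\gamma$, a contradiction.\epf

\section{Large open sets}\label{largesec}

In this section $M$ is compact, and we prove Theorem \ref{large}. Let $u$ be a continuous $\H$-psh function on $U$.

\subsection{Complements of subvarieties and of Stein sets}

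In case (i), $u$ is bounded above by Lemma \ref{thin}. The set $M\setminus U$ is polar, so $u$ extends to a subharmonic function on $M$. Hence $u$ is constant.

In case (ii), take a smooth strictly plurisubharmonic exhaustion $\rho$ of the Stein set, negative on $M\setminus U$. It is 2-positive. By Lemma \ref{mp} with $B=\{\rho<1\}$, the supremum of $u$ on the open set $M\setminus\{\rho\leq0\}$ is attained on the compact set $M\setminus B$. By the strong maximum principle, $u$ is constant near a maximum point.

\subsection{The heat flow}

Case (iii) follows at once from the next proposition.

\begin{proposition}\label{heat}
Let $M$ have holonomy $Sp(n)$. Suppose that $u$ is not constant on any non-empty open subset of $U$. Then each compact set $Y\subset U$ has a neighbourhood with a smooth strictly $\H$-psh function.
\end{proposition}

\pf Let $\mathcal P\to M$ be the principal $Sp(n)$-bundle of quaternionic orthonormal frames $e=(e_1,\dots,e_n)$. Let $X_1,\dots,X_{4n}$ be its standard horizontal vector fields, and $\mathcal L=\sum X_i^2$. The $X_i$ preserve the natural volume of $\mathcal P$. For a real analytic connection, the infinitesimal holonomy algebra equals the holonomy algebra (\cite[Chapter II, \S10]{KN}). Hence the $X_i$ and their iterated brackets span $T\mathcal P$.

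The associated Carnot--Carath\'eodory distance $\varrho$ therefore induces the usual topology of $\mathcal P$. It is at least the distance between the base points in $M$. By the two-sided Gaussian estimates of Jerison and S\'anchez-Calle \cite{JS}, there is $C\geq1$ such that the heat kernel of $\mathcal L$ satisfies
\begin{equation}\label{gauss}
C^{-1}\exp\Big(-\frac{C\varrho^2}{t}\Big)\leq k_t\leq Ct^{-C}\exp\Big(-\frac{\varrho^2}{Ct}\Big),\qquad 0<t<1 .
\end{equation}

For a function $f$ on $M$, define $\hat f$ on $\mathcal P$ by $\hat f(e)=\Delta_{e_1}f$. Since $M$ is Ricci-flat, $(\Delta\nabla^2f-\nabla^2\Delta f)(v,v)$ is a constant multiple of $\sum_i\lambda_iR(v,w_i,w_i,v)$. Here $w_i$ is an orthonormal eigenbasis of $\nabla^2f$, with eigenvalues $\lambda_i$. Lemma \ref{curv} gives $\mathcal L\hat f=\widehat{\Delta f}$. Therefore
\begin{equation}\label{commute}
\widehat{\exp(t\Delta)f}=\exp(t\mathcal L)\hat f,
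\end{equation}
first for smooth $f$, and then for distributions.

Choose $r>0$ and a smooth function $\chi$ with compact support in $U$, equal to 1 on the $r$-neighbourhood $N$ of $Y$. Put $f=\chi\exp u$. The function $\exp u$ is $\H$-psh, and has a locally integrable gradient because it is subharmonic. So $\hat f$ is a finite signed measure on $\mathcal P$, non-negative over $N$.

We claim that $\hat f$ gives positive mass to every non-empty open subset of $\mathcal P|_N$. The measure $\mu=\Delta f$ has full support in $N$. Indeed, on an open set where it vanishes, $u$ is smooth and $\Delta u+|\nabla u|^2=0$, which forces $u$ to be locally constant. Over $N$, the measure-valued form $v\mapsto\Delta_vf$ is $\mu$ times a field of non-zero non-negative quadratic forms. Each of these forms is positive almost everywhere on the unit sphere, on which $Sp(n)$ acts transitively. The claim follows by Fubini's theorem.

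Fix $0<\delta<r/C$. By compactness, the $\varrho$-balls of radius $\delta$ centred in $\mathcal P|_Y$ have $\hat f$-mass bounded below by a positive constant. The negative part of $\hat f$ lies at distance at least $r$ from $\mathcal P|_Y$. By \eqref{gauss}, there are $c_1,c_2>0$ such that, on $\mathcal P|_Y$,
\[
\exp(t\mathcal L)\hat f\geq c_1\exp\Big(-\frac{C\delta^2}{t}\Big)-c_2t^{-C}\exp\Big(-\frac{r^2}{Ct}\Big).
\]
This is positive for small $t$. By \eqref{commute}, the smooth function $\exp(t\Delta)f$ is then strictly $\H$-psh near $Y$.\epf

\subsection{Neighbourhoods of subvarieties}

We reduce case (iv) to case (iii). Suppose that $\psi$ is smooth and strictly $\H$-psh near $Y$, and let $y$ be a maximum point of $\psi|_Y$. Take $L$-holomorphic coordinates $z$ centred at $y$, a small ball $B$ about $y$, and $\delta>0$ such that $\psi-\delta|z|^2$ is strictly $\H$-psh on $\bar B$.

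Let $f$ be holomorphic near $\bar B$, with $|f|\leq1$, vanishing on $\Sing Y$ but not on the germ of $Y$ at $y$. For small $\epsilon>0$, the function
\[
\psi-\delta|z|^2+\epsilon\log|f|
\]
attains its maximum on $Y\cap\bar B$ at a point $y'\in B$ with $f(y')\neq0$. This is a smooth point of $Y$, and the Levi form of the function is non-positive on $T_{y'}Y$. But its trace on a quaternionic line in $T_{y'}Y$ is positive. This contradiction completes the proof of Theorem \ref{large}.\epf

\section{Stability of sheaves hyperholomorphic over a large set}\label{stab}

We first treat the case $U=M$. The polystability in this case is due to Verbitsky. We include a short proof of it by the Bochner method.

\begin{proposition}\label{global}
Let $M$ be compact, and $h$ a hyperholomorphic metric on a reflexive sheaf $F$ over $M$. Then $F$ is polystable of degree 0, and the Chern connection of $h$ is the Bando--Siu connection.
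\end{proposition}

\pf Put $S=\Sing F$. Let $E$ be a hyperholomorphic bundle on $M\setminus S$. Let $N$ be a line bundle on $M$ with $\deg N\geq0$, equipped with a Yang--Mills metric. Consider a non-zero holomorphic section $s$ of $E\otimes N^{-1}$. Lemmas \ref{norms} and \ref{thin}, applied in local trivializations of $N$, show that $|s|$ is bounded. The Bochner formula reads
\[
\Delta|s|^2=2|\nabla s|^2+c\,(\deg N)\,|s|^2,\qquad c>0 .
\]
As $S$ is polar, $|s|^2$ extends to a subharmonic function on $M$, and so is constant. Hence $\deg N=0$ and $\nabla s=0$.

Apply this with $E$ and $N$ both equal to $\det F$, or both equal to its dual. We find that $\deg F=0$. Next, let $F'\subset F$ be a saturated subsheaf of rank $k>0$ with $\deg F'\geq0$. Take $E=\Lambda^kF$, $N=\det F'$, and the section $s$ given by the inclusion. Then $\deg F'=0$, and $F'$ is a parallel subbundle over $M\setminus S$. The orthogonal projection to $F'$ is holomorphic, and extends across $S$ by reflexivity. So $F'$ is a direct summand. This proves that $F$ is polystable.

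Let $h_0$ be an admissible Yang--Mills metric on $F$. View the identity map as a section $\iota$ of $\Hom((F,h_0),(F,h))$. This bundle satisfies $\Lambda\Theta=0$, so $u=\log|\iota|$ is subharmonic on $M\setminus S$.

Locally, choose a holomorphic function $f\not\equiv0$ which annihilates the cokernel of $F\otimes F^*\to\mathcal End\,F$. Then $f\iota=\sum s_i\otimes t_i$, for local sections $s_i$ of $F$ and $t_i$ of $F^*$. The norms $|s_i|_h$ are locally bounded by Lemmas \ref{norms} and \ref{thin}. The norms $|t_i|_{h_0}$ are locally bounded by \cite[Theorem 2]{BS}. So $u+\log|f|$ extends subharmonically across $S$.

It follows that $u$ is integrable and $\Delta u$ is a measure on $M$. This measure is non-negative, because $\Delta\log|f|$ has no mass on the codimension 3 set $S$. Hence $u$ is constant, and the Bochner formula gives $\nabla\iota=0$. The two connections therefore coincide.\epf

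\noindent{\bf Proof of Theorem \ref{main}:} The metric $h$ is a section of $\mathcal H\to M$ over $U$. It identifies $U$ with an open subset of a component $\pi:X\to M$ of $\mathcal H$. By Theorem \ref{hartogs}, $X$ is pseudoconvex. Since $U$ is large, Theorem \ref{okalemma} shows that $\pi$ is a covering.

We claim that $X$ is compact. By the Cheeger--Gromoll theorem \cite{CG}, the universal cover of $M$ is a product $\R^m\times M'$ with $M'$ compact, and $\pi_1(M)$ acts on $\R^m$ through a crystallographic group. Let $\Gamma$ be the image of $\pi_1(X)$ in this group. By Bieberbach's theorem, the translations form a normal subgroup of finite index in $\Gamma$. Let $V\subset\R^m$ be their span. The group $\Gamma$ acts on $\R^m/V$ through a finite group, so it has a fixed point there.

If $X$ is not compact, then $V\neq\R^m$. The squared distance to the fixed point then descends to a non-constant real analytic function on $X$. This function is convex, hence $\H$-psh. That is impossible, because $U$ is large.

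Thus $\pi$ is a finite covering. By construction, $\pi^*F$ has a hyperholomorphic metric over $X$ which extends $h$. Summing over the sheets gives a hyperholomorphic metric on $\pi_*\pi^*F$ over $M$. By Proposition \ref{global}, this sheaf is polystable of degree 0. So is its direct summand $F$.

Finally, the Bando--Siu connection of $F$ pulls back to that of $\pi^*F$. By Proposition \ref{global} applied on $X$, the latter is the Chern connection of the extension of $h$. Hence the Bando--Siu connection of $F$ has invariant curvature, and agrees over $U$ with the connection of $h$.\epf

\section{Submanifolds without quaternionic tangent lines}\label{conv}

We prove Theorem \ref{converse} by the twistor construction of Ward, in the following form (\cite{MS}, \cite[Section 5]{KV}). Let $V$ be a smooth complex bundle on an open set $U\subset M$. Consider an integrable $\db$-operator on $\tau^*V$ which restricts to the trivial one on each sphere $\{x\}\times S^2$. Then this operator is $(\tau^*\nabla)^{0,1}$ for a unique connection $\nabla$ on $V$, and the curvature of $\nabla$ is $SU(2)$-invariant.

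\medskip
{\bf Step 1: The bundle.} Let $E=TM\otimes\C$ and $V=E\oplus\C$, with the natural Hermitian metric and unitary connection $\nabla_0$. View the identity of $TM$ as a 1-form $a$ with values in $\Hom(\C,E)\subset\End V$. For $\epsilon>0$, consider the mutually adjoint connections
\[
\nabla_+=\nabla_0+\epsilon a,\qquad\nabla_-=\nabla_0-\epsilon a^*.
\]
Since $a$ is parallel and $a\wedge a=0$, they have the same curvature as $\nabla_0$. They define integrable operators $\db_\pm$ on $\tau^*V$, and $\nabla_0$ defines an operator $\db_0$.

Let $F=(V,\nabla_+^{0,1})$ on $(M,I)$. Its isomorphism class does not depend on $\epsilon$. It is an extension of $\mathcal O$ by the degree 0 bundle $E$. The extension class is represented by the non-zero parallel form $a^{0,1}$, which is harmonic. So the extension does not split, and $F$ is not polystable.

\medskip
{\bf Step 2: Splitting near the equator.} Let $L\neq\pm I$. If $v$ and $Lv$ are tangent to $Y$, then so are $Iv$ and $ILv$, and these four vectors span $\H v$. Hence $v=0$. In other words, $Y$ is totally real in $(M,L)$.

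Let $\mathcal A\subset S^2$ be a thin annulus about the equator $\{L\perp I\}$, invariant under $L\mapsto-L$. Let $Y_\C$ be a Stein complexification of the real analytic manifold $Y$. If $Y_\C$ is small enough, the inclusion of $Y\times\mathcal A$ extends to a holomorphic map $Y_\C\times\mathcal A\to\Tw(M)$. By total reality, this map is an embedding after further shrinking. By Siu's theorem \cite{S2}, a Stein submanifold has a Stein neighbourhood.

We may therefore choose a neighbourhood $U$ of $Y$, and shrink $\mathcal A$, so that $(\tau^*a)^{0,1}=\db_0b$ near the closure of $U\times\mathcal A$. Here $b$ takes values in $\Hom(\C,E)$ and does not depend on $\epsilon$. The automorphism $g=1+\epsilon b$ satisfies $\db_0\circ g=g\circ\db_+$.

\medskip
{\bf Step 3: Gluing.} Write $g^\dagger(x,L)=g(x,-L)^*$, and likewise for other endomorphisms. Since $(x,L)\mapsto(x,-L)$ is antiholomorphic, we have $\db_-\circ g^\dagger=g^\dagger\circ\db_0$. So $G=g^\dagger g$ intertwines $\db_+$ with $\db_-$, and $G^\dagger=G$.

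Let $D_\pm$ be the union of $\mathcal A$ with the hemisphere about $\pm I$. For small $\epsilon$, the map $G$ is close to 1. It then has a unique Birkhoff factorization $G=G_-mG_+$, smooth in $x\in U$. Here $G_\pm(x,\cdot)$ is holomorphic and invertible on $D_\pm$, $G_\pm(x,\pm I)=1$, and $m=m(x)$ is close to 1. Uniqueness gives $G_-=G_+^\dagger$ and $m=m^*>0$. Thus $G=k^\dagger k$, with $k=m^{1/2}G_+$.

The operators
\[
k\circ\db_+\circ k^{-1}\ \text{ on }U\times D_+,\qquad
(k^\dagger)^{-1}\circ\db_-\circ k^\dagger\ \text{ on }U\times D_-
\]
agree on the overlap. They are integrable, and trivial along the spheres. Hence they come from a connection $\nabla$ on $V|_U$ with $SU(2)$-invariant curvature.

Applying $\dagger$ interchanges the two formulas, and replaces $\nabla$ by its adjoint. So $\nabla$ is unitary. Finally, $k(\cdot,I)$ is a holomorphic isomorphism from $F|_U$ to $(V,\nabla^{0,1})$. The pullback of the metric of $V$ under this isomorphism is a hyperholomorphic metric on $F$ over $U$. Theorem \ref{converse} is proved.\epf

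\end{document}
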